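# A phase transition for distances in scale-free spatial random graphs with degree exponent three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study graph distances in scale-free percolation on $\mathbb Z^d$ when the connection probabilities decay with exponent $s>2d$. Distances are known to be doubly logarithmic if the degree exponent $\tau$ lies in $(2,3)$, and linear if $\tau>3$. We show that at $\tau=3$ they undergo a further, sharp phase transition. It is governed by one constant $\beta$, formed from the percolation parameter and the tail of the weights. There is a $\beta_*\in(0,\infty)$, depending only on $d$ and $s$, such that the distance from $0$ to $x$ is polynomial but sublinear in $|x|$ for $\beta<\beta_*$, and is $|x|^{o(1)}$ for $\beta>\beta_*$. For $d\le2$ it is of order $\log|x|$ for every $\beta>\beta_*$. For $d\ge3$ we prove this for large $\beta$. For $d\le 2$ we also show that geometric inhomogeneous random graphs with $\tau=3$, including the infinite-volume hyperbolic random graph, have logarithmic distances at every intensity above the percolation threshold.

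The main tool is a multi-scale sprinkling procedure that removes all lattice sites from any sufficiently short path.

## 1. Introduction

Many real networks have power-law degrees, high clustering and short distances. Three closely related spatial models reproduce these features: hyperbolic random graphs (HRG) [17], scale-free percolation (SFP) [9] and geometric inhomogeneous random graphs (GIRG) [6]. In each, the vertices have positions and heavy-tailed weights. The degrees follow a power law with exponent $\tau$, and the probability of an edge decays like its length to the power $-s$.

Distances in these models depend strongly on $\tau$ and $s$. For $\tau\in(2,3)$ they are doubly logarithmic [1, 9]. For $\tau>3$ they are polylogarithmic if $d<s<2d$ [15, 18], and at least linear if $s>2d$ [10, 19].

Komjáthy and Lodewijks [16] studied weighted distances for $\tau\in(2,3)$. Among their main open questions, they asked how distances in SFP interpolate between the doubly logarithmic and the linear regime, and whether this resembles long-range percolation. When $s>2d$, the whole interpolation has to take place at $\tau=3$. To our knowledge the order of distances in this case was unknown.

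Two analogies suggest different answers. In non-spatial graphs with $\tau=3$, distances are typically of order $\log n/\log\log n$ [5, 11]. In long-range percolation at its scale-invariant point $s=2d$, they are polynomial for every value of the percolation parameter [3, 12].

*Our contribution* is to show that neither analogy gives the right picture.

> **Theorem 1.1 (Meta-theorem).** Consider SFP with $\tau=3$ and $s>2d$. There is a critical value $\lambda_*\in(0,\infty)$ of the percolation parameter such that distances are polynomial and sublinear for $\lambda<\lambda_*$, and subpolynomial but at least logarithmic for $\lambda>\lambda_*$. They are of exactly logarithmic order for all $\lambda>\lambda_*$ if $d\le2$, and for all large $\lambda$ if $d\ge 3$. The value $\lambda_*$ depends on the weight distribution only through its tail constant.

SFP contains all nearest-neighbour edges, so it is connected on both sides of this transition.

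**Notation.** $B(z,r)$ is the closed Euclidean ball. A vertex lies in a subset of $\mathbb R^d$ if its position does. Paths are finite and self-avoiding, and $|\pi|$ is the number of vertices of $\pi$. We write whp for "with probability tending to one as $|x|\to\infty$". The constants $c,C>0$ may change from line to line.

## 2. Model and results

Throughout, $d\geq1$ and $s>2d$.

**Definition 2.1 (Scale-free percolation).** Give the sites of $\mathbb Z^d$ i.i.d. weights $W_x\ge1$. Join nearest neighbours. Given the weights, join every other pair $x,y$ independently with probability $1-\exp(-\lambda W_xW_y|x-y|^{-s})$. Let $D$ denote the graph distance.

We assume that
$$\mathbb P(W>y)\sim c_W\,y^{-2d/s}\quad (y\to\infty),\qquad\text{and set}\qquad \beta:=c_W\lambda^{d/s}.\tag{2.1}$$
This is the case $\tau=3$, or $\gamma=2$ in the notation of [9, 16].

A *profile* is a non-increasing function $\psi:[0,\infty)\to[0,1]$ with $\psi(1)>0$ and $\psi(t)\le Ct^{-s}$. The profile of SFP is $\psi_0(t)=1-\exp(-t^{-s})$.

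**Definition 2.2 (Scale-invariant graph).** The vertices $v=(x_v,\rho_v)$ of $H_\beta$ form a Poisson process on $\mathbb R^d\times(0,\infty)$ with intensity $\beta d\,\rho^{-d-1}\,\mathrm dx\,\mathrm d\rho$. We call $\rho_v$ the *size* of $v$. Given the vertices, $v$ and $v'$ are joined independently with probability
$$\psi\big(|x_v-x_{v'}|/\sqrt{\rho_v\rho_{v'}}\big).\tag{2.2}$$
For an interval $I$, the graph $H_\beta I$ is induced by the vertices with size in $I$.

The graph $H_\beta[1,\infty)$ is the infinite-volume GIRG of [16], with intensity $\beta$ and Pareto weights $\rho^{d/2}$, so that $\tau=3$. For $d=1$ and $\psi(t)=\mathbb 1\{t\le1\}$ or $\psi(t)=(1+t^{1/T})^{-1}$ with $T<1/2$, it is the infinite-volume HRG with $\alpha_H=1$; see [13] and [16, Section 9].

Let $p_\beta(r)$ be the probability that $H_\beta(0,1]$ contains a path inside $B(0,4r)$ from $B(0,r)$ to $B(0,2r)^c$. With $\sup\emptyset=0$, define
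$$\beta_*:=\sup\{\beta>0:\ \liminf_{r\to\infty}p_\beta(r)=0\}.\tag{2.3}$$

### Results

**Theorem 2.3 (Distances in SFP).** Assume (2.1) and take $\psi=\psi_0$. Then $0<\beta_*<\infty$, and the following hold.

(a) If $\beta<\beta_*$, there are $0<\theta_1\le\theta_2<1$ such that whp $|x|^{\theta_1}\le D(0,x)\le|x|^{\theta_2}$. One can take $\theta_1\to1$ as $\beta\to0$.

(b) If $\beta>\beta_*$, then for every $\theta>0$, whp $c\log|x|\le D(0,x)\le|x|^\theta$.

(c) There is a $\beta_{\log}\in[\beta_*,\infty)$, **equal to $\beta_*$ if $d\le2$**, such that for $\beta>\beta_{\log}$, whp $D(0,x)\le C\log|x|$.

**Theorem 2.4 (Distances in GIRG).** For every profile there is a $\beta_{\log}$ with $0<\beta_*\le\beta_{\log}<\infty$, equal to $\beta_*$ if $d\le2$, such that the following hold. If $\beta<\beta_*$, then $H_\beta[1,\infty)$ has no infinite component. If $\beta>\beta_{\log}$, it has a unique one. In that case, add vertices at $0$ and $x$ with independent sizes of law $\mathbb P(\rho>r)=r^{-d}$, $r\geq1$. The probability that both lie in the infinite component and their distance is outside $[c\log|x|,C\log|x|]$ tends to $0$.

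For $d\le2$, distances in SFP therefore collapse from polynomial to logarithmic exactly at the percolation threshold of the continuum model with Pareto weights.

### 2.1. Discussion and open problems

The bounds on distances also hold for weighted distances with i.i.d. edge-lengths that have finite mean and are bounded away from zero. For the upper bounds, apply the law of large numbers along a geodesic.

Part (a) shows that no single exponent describes the polynomial phase. The dependence on a tail constant alone recalls $1/|x-y|^2$ percolation on $\mathbb Z$ [2]. For threshold HRG with $\alpha_H=1$, Fountoulakis and Müller [13] proved that there is a critical intensity for percolation. Theorem 2.4 gives the order of distances above it.

Three questions remain open. For $d\ge3$ we do not prove that $\beta_{\log}=\beta_*$, although we expect it. We do not prove that $\log D(0,x)/\log|x|$ converges for $\beta<\beta_*$. We also do not determine the behaviour at $\beta=\beta_*$.

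### 2.2. Overview of the proof

The heavy vertices of SFP are close to $H_\beta$, and the light ones provide a lattice that can be used to walk between clusters of $H_\beta$. We think of the lattice sites on a path as *gaps*.

*Lower bound.* Suppose that a path reaches distance $N$ with only $N^\theta$ gaps. We raise $\beta$ slightly and reveal the new vertices from small sizes to large. At each scale a group of gaps either merges with another group or is isolated. In the second case it can often be bridged by two new vertices. A supermartingale shows that all gaps are closed, which is impossible below $\beta_*$.

*Upper bounds.* Above $\beta_*$, a zero-one law gives paths between any two balls. A recursion for moments of the diameter then yields subpolynomial distances. For the logarithmic bound we join a sequence of vertices of sizes $2^k$ at bounded expected cost per step. For $d=1$ this follows by closing gaps again. For $d=2$ we show that any long path can be linked to a vertex as large as its diameter.

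We borrow several ideas. Lemma 4.2 is a renormalisation in the style of Berger [4] and Gouéré [14]. The sublinear bound follows Coppersmith, Gamarnik and Sviridenko [8]. The comparison of moments of diameters in Section 6 is inspired by Ding and Sly [12] and Bäumler [3].

### 2.3. Structure of the paper

Section 3 reduces Theorem 2.3 to three propositions. Section 4 estimates long edges, and Section 5 contains the gap-closing argument. Section 6 proves the sublinear and subpolynomial upper bounds. Section 7 proves the logarithmic upper bound and Theorem 2.4.

## 3. Coupling to the scale-invariant graph

The law of $H_\beta$ is invariant under Euclidean isometries and under the dilations $(x,\rho)\mapsto(ax,a\rho)$. Dilation by $a>1$ is mixing, because every event can be approximated by events that involve a compact range of sizes. By the ergodic theorem, if an event has probability $p$, then the proportion of its dilates by $a^j$ that occur, over a long window of indices $j$, tends to $p$ in probability. We call this *averaging over scales*.

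For $\beta_0<\beta$, we obtain $H_\beta$ from $H_{\beta_0}$ by adding an independent Poisson process of *sprinkled* vertices. An *added* vertex is a deterministic extra vertex, joined to the others according to (2.2).

**Definition 3.1.** Fix $r_0\ge1$. The graph $G_\beta$ consists of $H_\beta[r_0,\infty)$, the *sites* $\mathbb Z^d$ with their nearest-neighbour edges, and an edge from each other vertex $v$ to the site $\lfloor x_v\rfloor$. To obtain $G_\beta^+$, give each site size $r_0$ and also apply (2.2) to all pairs that contain a site.

**Lemma 3.2.** Assume (2.1), let $\psi=\psi_0$, and let $\beta'<\beta<\beta''$. For large $r_0$ there are couplings under which
$$D_{G^+_{\beta''}}(0,x)\le C\,D(0,x)+C,\qquad\qquad D(0,x)\le C\,D_{G_{\beta'}}(0,x).$$

*Proof.* Put $R_x=(\lambda W_x^2)^{1/s}$. Then $\mathbb P(R>r)\sim\beta r^{-d}$, and SFP has edge probabilities $\psi_0(|x-y|/\sqrt{R_xR_y})$. Fix a small $\eta>0$.

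Let $R'_x$ be the largest size of a vertex of $H_{\beta''}$ in $x+[0,1)^d$. Then $\mathbb P(R'>r)=1-\exp(-\beta''r^{-d})$. For large $r_0$, the quantile coupling gives $R'_x\ge(1+\eta)R_x$ whenever $(1+\eta)R_x>r_0$. Map each such $x$ to the maximising vertex, and every other $x$ to the site $x$. The image of $x$ has size at least $(1+\eta)R_x$. Hence edges of length at least $\sqrt d/\eta$ can be coupled to edges between the images. The ends of a shorter edge have images at bounded distance in $G^+_{\beta''}$. This proves the first bound.

For the second, let $V_x$ be the sum of $\rho_v^{s/2}$ over the vertices of $H_{\beta'}[r_0,\infty)$ in $x+[0,1)^d$. The number $Z$ of terms is Poisson with mean $m=\beta'r_0^{-d}$. If $V_x>y$, some term exceeds $y/Z$, so
$$\mathbb P(V_x>y)\le\mathbb E[Z^2]\,r_0^dy^{-2d/s}=(1+m)\beta'y^{-2d/s}.$$
Also $V_x$ is either $0$ or at least $r_0^{s/2}$. Thus for large $r_0$ we can couple so that $(1+\eta)V_x\le R_x^{s/2}$. Contract each Poisson vertex of $G_{\beta'}$ into its site. Given the vertices, distant sites $x,y$ are then joined independently with probability at most $1-\exp(-V_xV_y(|x-y|-\sqrt d)^{-s})$. This is at most the SFP probability once $|x-y|$ exceeds a constant. Shorter edges are replaced by boundedly many lattice steps. ∎

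The logarithmic phase is defined through the following property.

**$(Q_\beta)$** There are $A\ge1$ and $C$ such that for all $t\ge2$, any two added vertices of size at least $1$ and at distance at most $t^{1/A}$ are joined through $H_\beta[t^{-A},\infty)$ by a path of at most $t$ edges, with probability at least $1-Ct^{-2}$.

This property is increasing in $\beta$. Set $\beta_{\log}:=\inf\{\beta:(Q_\beta)\text{ holds}\}$. The next three propositions hold for every profile and every $r_0\ge 1$.

**Proposition 3.3 (Lower bounds).** In $G^+_\beta$, whp the distance from $0$ to $x$ is at least

(i) $c\log|x|$, for every $\beta$;

(ii) $|x|^{\theta_1}$ for some $\theta_1>0$, if $\beta<\beta_*$;

(iii) $|x|^\theta$ for any given $\theta<1$, if $\beta\le\beta(\theta)$, where $\beta(\theta)>0$ does not depend on $r_0$.

**Proposition 3.4 (Upper bounds).** In $G_\beta$, whp the distance from $0$ to $x$ is at most

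(i) $|x|^{\theta_2}$ for some $\theta_2<1$, for every $\beta>0$;

(ii) $|x|^\theta$ for every $\theta>0$, if $\beta>\beta_*$;

(iii) $C\log|x|$, if $\beta>\beta_{\log}$.

**Proposition 3.5 (Quick connections).** We have $\beta_{\log}<\infty$. If $d\le2$, then $(Q_\beta)$ holds for all $\beta>\beta_*$.

*Proof of Theorem 2.3 subject to Propositions 3.3–3.5.* Since $G_\beta\subseteq G_\beta^+$, Propositions 3.3(iii) and 3.4(ii) give $\beta_*>0$. Propositions 3.3(ii) and 3.4(iii) give $\beta_*\le\beta_{\log}$. By Proposition 3.5, both values are finite, and they coincide for $d\le2$. This holds for every profile. The bounds on $D$ follow from Lemma 3.2 with $\beta',\beta''$ close to $\beta$. ∎

## 4. Long edges and first lower bounds

We measure how large a vertex looks from $z\in\mathbb R^d$ at scale $u>0$ by
$$h_v(z,u):=\frac{\rho_v\,u}{|x_v-z|^2+u^2}.$$
Let $S(z,u)=\sum_vh_v(z,u)^{s/2}$. Let $S^M(z,u)$ be the same sum restricted to vertices with $h_v(z,u)<1/M$.

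For $v\in H_\beta$, the values $h_v(z,u)$ form a Poisson process, and the mean number above $t$ is
$$\beta t^{-d}\int_{\mathbb R^d}u^d(|x|^2+u^2)^{-d}\,\mathrm dx=c_d\beta t^{-d}.$$
Since $s/2>d$, the contribution of $H_\beta$ to $S(z,u)$ is almost surely finite. Its law does not depend on $(z,u)$, and it tends to $0$ in probability as $\beta\to0$. Its contribution to $S^M$ has mean $O(M^{d-s/2})$ and tends to $0$ in $L^2$ as $M\to\infty$. For $u\geq1$, the sites contribute at most
$$Cr_0^{s/2}u^{d-s/2}.\tag{4.1}$$

Write $p_{vv'}$ for the probability (2.2). The bound $\psi(t)\le Ct^{-s}$ gives two estimates. If $|x_v-z|\le Au$ and $|x_v-x_{v'}|\ge u/A$, then
$$p_{vv'}\le C_A\big(h_v(z,u)\,h_{v'}(z,u)\big)^{s/2}.\tag{4.2}$$
If $|x_v-z|\le4u$ and $|x_{v'}-z|\ge\max(u',2|x_v-z|)$, then $\rho_v\le17u\,h_v(z,u)$ and $\rho_{v'}/|x_v-x_{v'}|^2\le 8h_{v'}(z,u')/u'$. Hence
$$p_{vv'}\le C\big(h_v(z,u)\,h_{v'}(z,u')\,u/u'\big)^{s/2}.\tag{4.3}$$

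**Lemma 4.1.** Fix $A\ge1$. Call an edge *long* if it is longer than $u/A$ and has an end in $B(z,Au)$. Uniformly in $z$, the following hold.

(a) The probability that $H_\beta$ has a long edge whose ends both satisfy $h_v(z,u)<1/M$ tends to $0$ as $M\to\infty$. The probability that it has any long edge tends to $0$ as $\beta\to0$. Both limits are uniform in $u$.

(b) The probability that $G_\beta^+$ has a long edge with an end at a site tends to $0$ as $u\to\infty$.

(c) The probability that $H_\beta$ or $G^+_\beta$ has an edge from $B(z,u)$ to $B(z,\Lambda u)^c$ tends to $0$ as $\Lambda\to\infty$, uniformly in $u\ge1$.

*Proof.* Condition on the vertices and take a union bound. By (4.2), the conditional probabilities in (a) are at most $C_A(S^M)^2$ and $C_AS^2$. In (b) the bound is $C_AS$ times (4.1). By (4.3), the bound in (c) is $CS(z,u)S(z,\Lambda u)\Lambda^{-s/2}$. All of these tend to $0$ in probability. ∎

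*Proof of Proposition 3.3(i).* Choose $\Lambda\geq 2$ so that with probability at least $1/2$, $H_\beta$ has no edge from $B(0,1)$ to $B(0,\Lambda)^c$. Consider the $j\geq0$ with $\Lambda2^j<|x|$. By averaging over scales and Lemma 4.1(b), whp at least a third of them are such that $G^+_\beta$ has no edge from $B(0,2^j)$ to $B(0,\Lambda2^j)^c$. A path from $0$ to $x$ visits $B(0,\Lambda2^j)\setminus B(0,2^j)$ for each such $j$. Each vertex lies in boundedly many of these annuli. ∎

We use the next construction twice. Let the underlying graph be $G^+_\beta$ or $H_\beta[b,\infty)$. A *$(z,u)$-crossing* is a path inside $B(z,3u)$ from $B(z,u)$ to $B(z,2u)^c$.

Fix a multiple $K\ge1000$ of $25$, a scale $u_0>0$, and $\mu\in(0,\infty]$. A pair $(z,u)$ with $u\le u_0$ is declared *sound*. For $u>u_0$, put $u'=u/K$ and call $(z,u)$ sound if both of the following hold.

1. No edge longer than $u'$ joins two vertices of $B(z,3u)$ that have size less than $\mu u$.
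2. Any two unsound pairs $(y,u'),(y',u')$ with $y,y'\in(u'/\sqrt d)\mathbb Z^d\cap B(z,3u)$ satisfy $|y-y'|\le8u'$.

By induction, soundness depends only on the graph in $B(z,4u)$.

**Lemma 4.2.** Suppose that condition 1 fails with probability at most $\delta\le\frac14(7\sqrt dK)^{-2d}$, for all $z$ and all $u>u_0$. Then each pair is unsound with probability at most $2\delta$.

Moreover, let $(z,u)$ be sound with $u>u_0$, and let $\pi$ be a $(z,u)$-crossing all of whose vertices have size less than $\mu u$. Then $\pi$ contains crossings of $K/25$ sound pairs $(y_i,u')$, such that the balls $B(y_i,4u')$ are disjoint and contained in $B(z,3u)$.

*Proof.* Pairs $(y,u')$ with centres more than $8u'$ apart are independent. The first claim follows by induction from $\delta+(7\sqrt dK)^{2d}(2\delta)^2\le2\delta$.

The edges of $\pi$ have length at most $u'$. For $1\le i\le K/20-1$, it therefore has a vertex whose distance from $z$ is in $[u+20iu',u+(20i+1)u']$. Choose a point $y_i$ of the grid within $u'/2$ of this vertex, and follow $\pi$ until it leaves $B(y_i,2u')$. This gives a $(y_i,u')$-crossing. The $y_i$ are at least $18u'$ apart, so at most one of these pairs is unsound. ∎

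*Proof of Proposition 3.3(iii).* Take $\mu=\infty$, and take $K$ with $\theta':=\log(K/25)/\log K>\theta$. Let $\delta$ be small. By Lemma 4.1(a,b), we can choose $\beta$ small and then $u_0$ large, so that for $u>u_0$ the probability of an edge longer than $u/K$ with an end in $B(z,15u)$ is at most $\delta$. By Lemma 4.2 and induction, every crossing of a sound pair $(z,u)$ with $u>u_0$ has at least $(u/u_0)^{\theta'}$ edges.

Fix $\varepsilon>0$ with $(1-\varepsilon)\theta'>\theta$, and consider the scales $u=100^j\in[|x|^{1-\varepsilon},|x|/16]$. Cover the sphere $\{|y|=10u\}$ by $C_d$ balls $B(y,u/2)$ centred on it. The events that all the pairs $(y,u)$ are sound are independent over $j$, and each has probability at least $1-2C_d\delta$.

By averaging over scales and Lemma 4.1(b), whp at most a fraction $2\delta$ of these scales have an edge longer than $u/K$ with an end in $B(0,15u)$. So whp some scale has no such edge and has all its pairs sound. Every path from $0$ to $x$ then contains a crossing of one of these pairs. ∎

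## 5. Closing gaps: proof of Proposition 3.3(ii)

In this section we assume that **either $\beta<\beta_*$, or $d=1$ and $\beta$ is arbitrary**. We allow $G^+_\beta$ to contain up to two added vertices.

We will choose constants $K\ge100$, $M\ge65$ and $u_0>128Mr_0+\sqrt d$. Put $u_k=u_0K^k$. For $z\in\mathbb R^d$ and a *level* $k\ge0$, write $u=u_k$ and make the following definitions.

- A vertex is *visible* if $h_v(z,u)\ge1/M$. Sites are never visible.
- A *jump* is an edge between invisible vertices $v,v'$ with $|x_v-z|\le r$ and $|x_{v'}-z|>2r$, where $r=u$ or $r=4u$.
- For a path $\pi$, let $Y(\pi)$ be the set of $y\in B(z,8u)$ such that $|x_v-y|^2\le128Mu\rho_v$ for some $v\in\pi$. The path is *exposed* if $Y(\pi)$ has at least $1/16$ of the volume of $B(z,8u)$. If $\pi$ has a visible vertex, then $Y(\pi)=B(z,8u)$, so $\pi$ is exposed.
- The level $k$ is *good for $z$* if there is no jump, and every path of $H_\beta$ inside $B(z,8u)\setminus B(z,u)$ from $B(z,2u)$ to $B(z,4u)^c$ is exposed.

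The next bound is strong enough for a union bound over $z$.

**Lemma 5.1.** The constants $K,M,u_0$ and $\eta>0$ can be chosen so that for all $z$ and $n\geq1$,
$$\mathbb P(\text{fewer than }\eta n\text{ of the levels }k<n\text{ are good for }z)\le2K^{-(d+\eta)n}.$$

*Proof.* Define $\eta>0$ by $(1-2\eta)s/2=d+2\eta$. Choose $K$ with $K^\eta\ge3\mathrm e$.

*Jumps.* Let $k_1$ be the lowest level below $n$ that has a jump. Let $l_1<n$ be the highest level such that some edge $e_1$ is a jump at both $k_1$ and $l_1$. Let $k_2$ be the lowest level above $l_1$ that has a jump, and continue in this way. We obtain disjoint intervals $[k_i,l_i]$ that cover all levels below $n$ with a jump, and distinct edges $e_i$.

Write $S_k=S^M(z,u_k)$, and fix a family of intervals of total length $L=\sum_i(l_i-k_i+1)$. Given the vertices, (4.3) bounds the probability that such edges exist by
$$\prod_iC\,S_{k_i}S_{l_i}K^{-(l_i-k_i)s/2}\le K^{-Ls/2}\exp\Big(2\kappa\sum_{k<n}S_k\Big).\tag{5.1}$$
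Here we used $S\le\kappa^{-1}\mathrm e^{\kappa S}$ with $\kappa^2=CK^{s/2}$.

The quantity $h_v(z,u)$ is within a factor $2$ of $\min(\rho_v/u,\ \rho_vu/|x_v-z|^2)$. Summing two geometric series shows that each vertex contributes at most $CM^{-s/2}$ to $\sum_kS_k$. For large $M$, the exponential formula for Poisson processes and (4.1) therefore give
$$\log\mathbb E\exp\Big(2\kappa\sum_{k<n}S_k\Big)\le C\kappa\big(nM^{d-s/2}+M^{-s/2}+r_0^{s/2}u_0^{d-s/2}\big).$$
The three terms come from the Poisson vertices, the added vertices and the sites. The right-hand side is at most $n$ when $M$ and then $u_0$ are large.

There are at most $3^n$ families of intervals. Hence the probability that at least $(1-2\eta)n$ levels have a jump is at most $(3\mathrm e)^nK^{-(d+2\eta)n}\le K^{-(d+\eta)n}$.

*Unexposed paths.* We claim that there are arbitrarily large $M$ for which the second requirement of a good level fails with probability less than any given $\delta>0$.

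Suppose first that $\beta<\beta_*$. An unexposed path in $B(z,8u)$ has no visible vertex, so all its sizes are below $65u/M$. By scaling, the failure probability is at most $p_\beta(2M/65)$. The claim follows from (2.3).

Now let $d=1$. The path passes over one of the intervals $z\pm[2u,4u]$. If it is unexposed, a set of points $y$ of length at least $u$ has the following property: some edge inside $B(z,8u)$ passes over $y$, and both its ends satisfy $|x_v-y|^2>Mu\rho_v$. Fix $y$, and let $\xi,\xi'$ be the distances of the two ends from $y$. Integrating over their sizes bounds the expected number of such edges by
$$C\int_0^{16u}\!\!\int_0^{16u}\frac{(\xi\xi')^{s-2}(Mu)^{2-s}}{(\xi+\xi')^s}\,\mathrm d\xi\,\mathrm d\xi'\le CM^{2-s},$$
since $\xi+\xi'\ge\sqrt{\xi\xi'}$ and $s>2$. The claim follows from Markov's inequality.

Different levels involve disjoint annuli, so these failures are independent. The probability that at least $\eta n$ of them occur is at most $2^n\delta^{\eta n}$, which is at most $K^{-(d+\eta)n}$ for small $\delta$. ∎

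**Proposition 5.2 (Closing gaps).** Let $\beta_0<\beta$. There are $\theta\in(0,1)$ and $C$ such that the following holds for all $N\ge1$, all closed sets $F\subseteq\mathbb R^d$, and any choice of at most two added vertices of size at least $N$.

Let $\pi$ be a path selected measurably from $G^+_{\beta_0}$ on some event $\mathcal A$. Assume that $|\pi|\le N^\theta$, that each end of $\pi$ is an added vertex or lies in $F$, and that all sites of $\pi$ lie in $F\cup B(0,N^{1+\theta})$.

Then on $\mathcal A$, outside an event of probability $CN^{-\theta}$, the graph $G^+_\beta$ contains a path with the same ends and at most $2|\pi|$ vertices, all of whose sites are within distance $N$ of $F$. If $F=\emptyset$, this path has no sites.

*Proof.* We may assume that $N$ is large. Let $n$ be the largest integer with $u_n\le N$. Condition on $G^+_{\beta_0}$. We process the levels $k=0,\dots,n-1$ in order. We maintain a current path, a set $\Gamma$ of *representatives*, and a counter $g(z)$ for each $z\in\Gamma$. Initially the path is $\pi$, the set $\Gamma$ consists of its sites outside $F$, and all counters are $0$. At the start of level $k$ we will have:
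$$\text{every site of the current path is within distance }u_k\text{ of }\Gamma\cup F.\tag{5.2}$$
Level $k$ consists of two steps. Write $u=u_k$.

*Step 1: merging.* Form a graph whose nodes are the representatives and the set $F$, joining two nodes at distance at most $20u$. Its non-isolated nodes can be partitioned into stars with at least two nodes each. If a star contains $F$, delete all its representatives. In every other star, keep one representative with the smallest counter, increase this counter by one, and delete the others. Every deleted representative is within $40u$ of $F$ or of a kept one.

*Step 2: bridging.* Treat the representatives $z$ that were isolated in this graph one after another. By (5.2), all sites of the current path in $B(z,8u)$ lie in $B(z,u)$. If there are none, delete $z$.

Otherwise, call the part of the path before the first such site, and the part after the last, the two *arms* $\pi^-$ and $\pi^+$. If one of the arms is not exposed, do nothing. If both are exposed, increase $g(z)$ by one. Then put $M'=128M$ and reveal the sprinkled vertices in
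$$B(z,8u)\times[M'u,4M'u),\tag{5.3}$$
together with their edges to each other and to the current path.

The regions (5.3) are disjoint for different pairs $(z,k)$, so this information is independent of the past. With probability bounded below there are sprinkled vertices
$$w^-\in Y(\pi^-)\times[M'u,2M'u),\qquad w^+\in Y(\pi^+)\times[2M'u,4M'u).$$
By the definition of $Y$, each $w^\pm$ is adjacent to $\pi^\pm$ with probability at least $\psi(1)$. The two are adjacent to each other with probability at least $\psi(1)$. So a bridge between the arms exists with conditional probability at least a constant $c\in(0,1)$, which does not depend on $z$, $k$ or $N$. If it exists, reroute the path through it and delete $z$. This removes all sites of $B(z,u)$ from the path and creates no new ones.

Since $41u_k\le u_{k+1}$, property (5.2) is preserved. There are at most $|\pi|$ bridges, and each increases the number of vertices by at most one. It therefore suffices to show that $\Gamma$ is empty at the end.

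*Good levels increase the counter.* Suppose that level $k$ is good for $z$, and that $z$ is isolated and has two arms. We show that both are exposed.

Consider an arm without visible vertices. Its far end lies outside $B(z,8u)$. Indeed, $F$ is at distance more than $20u$ from $z$, and an added vertex in $B(z,8u)$ would be visible. Follow the arm from the adjacent site in $B(z,u)$ until it first leaves $B(z,8u)$. Consider the vertices strictly between the last preceding visit to $B(z,u)$ and this exit. There is no jump, so they form a path from $B(z,2u)$ to $B(z,4u)^c$ inside $B(z,8u)\setminus B(z,u)$. They include no site and no added vertex. Since the level is good, this path is exposed, and so is the arm.

Consequently, the counter of a surviving representative is at least the number of levels below $n$ that are good for it.

*A supermartingale.* Let $q=\min\{2,(1-c)^{-1}\}>1$ and $\Phi=\sum_{z\in\Gamma}q^{g(z)}$. Merging does not increase $\Phi$, since $q\le2$ and each star has at least two nodes. An attempt at bridging does not increase its conditional mean, since $q(1-c)\le1$. Thus the final value of $\Phi$ has mean at most $N^\theta$.

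If every site of $B(0,N^{1+\theta})$ has at least $\eta n$ good levels and $\Gamma\neq\emptyset$ at the end, then $\Phi\ge q^{\eta n}$. By Lemma 5.1 and Markov's inequality, the probability that $\Gamma$ is non-empty at the end is at most
$$CN^{d(1+\theta)}K^{-(d+\eta)n}+N^\theta q^{-\eta n}.$$
Since $K^n\ge N/(Ku_0)$, this is at most $CN^{-\theta}$ for small $\theta$. ∎

**Lemma 5.3.** If $\beta<\beta_*$, then with positive probability $H_\beta$ has no path from $B(0,1)$ to $B(0,8)^c$.

*Proof.* Use the definitions above with $z=0$ and $u=1$. A path of invisible vertices from $B(0,1)$ to $B(0,8)^c$ contains either a jump or a path inside $B(0,8)$ from $B(0,2)$ to $B(0,4)^c$. By Lemma 4.1(a) and (2.3), for a suitable $M$ the probability that such a path exists is at most $1/2$. Independently, there is no visible vertex with probability $\exp(-c_d\beta M^d)$. ∎

*Proof of Proposition 3.3(ii).* Let $\beta_0<\beta<\beta_*$, and take $\theta$ from Proposition 5.2. Put $N=|x|^{1/(1+\theta)}$ and $F=B(0,1)\cup\{y:|y|\ge|x|\}$. Let $\mathcal A$ be the event that $G^+_{\beta_0}$ has a path from $0$ to $x$ with at most $N^\theta$ vertices.

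On $\mathcal A$, up to probability $o(1)$, the graph $G^+_\beta$ has a path from $0$ to $x$ with no sites in $B(0,|x|/2)\setminus B(0,N+1)$. Put $r_1=N^{1+\theta/3}$ and $r_2=N^{1+2\theta/3}$. By Lemma 4.1(c), whp no edge leads from $B(0,N+1)$ to $B(0,r_1)^c$, and none leads from $B(0,r_2)$ to $B(0,|x|/2)^c$. The path then contains a path of $H_\beta$ from $B(0,r_1)$ to $B(0,r_2)^c$. By Lemma 5.3 and averaging over scales, this has probability $o(1)$. Hence $\mathbb P(\mathcal A)\to0$. ∎

## 6. Sublinear and subpolynomial upper bounds

*Proof of Proposition 3.4(i).* For $r=4^j$, let $f(r)$ be the largest expected distance between sites $x,y$ with $\|x-y\|_1\le r$, when Poisson vertices of size at least $4r$ are removed from $G_\beta$.

Let $r$ be large. With probability at least $c>0$, there are two adjacent vertices with sizes in $[2r,4r)$ whose sites are within $\ell^1$-distance $r/4$ of $x$ and of $y$, respectively. If so, we use them. Otherwise we split a lattice path from $x$ to $y$ into four pieces. In both cases we complete the path using only sizes below $r$, which are independent of this choice. Hence $f(r)\le(4-2c)f(r/4)+3$, and the claim follows from Markov's inequality. ∎

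**Lemma 6.1.** Let $\beta>\beta_*$, $x\ne y$ and $\varepsilon,a>0$. Almost surely, $H_\beta(0,a]$ contains a path from $B(x,\varepsilon)$ to $B(y,\varepsilon)$ inside $B(x,|x-y|+\varepsilon)$.

*Proof.* By scaling we may take $|x-y|=1/2$, and we may assume that $\varepsilon<1/10$. By (2.3), there is a $\delta>0$ such that for all small $a$, with probability at least $\delta$, the graph $H_\beta(0,a]$ has a path inside $B(0,4)$ from $B(0,1)$ to $B(0,2)^c$. By Lemma 4.1(a), with probability at least $\delta/2$ its edges are in addition shorter than $\varepsilon/10$.

Choose $x'$ within $\varepsilon/10$ of the start of the path, from a fixed finite set. Stop the path when it first leaves $B(x',1/2)$. It then ends within $\varepsilon$ of a point $y'$ from a fixed finite subset of the boundary sphere. So for some pair $(x',y')$, the required path exists with probability at least $\delta'>0$, where $\delta'$ does not depend on $a$. By Euclidean invariance the same holds for $(x,y)$.

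Paths are finite. We can therefore choose $a\geq a_1>a_2>\cdots$ so that each $H_\beta(a_{i+1},a_i]$ contains such a path with probability at least $\delta'/2$. These events are independent, so one of them occurs almost surely. ∎

Let $Q_r=[0,r)^d$, and let $Q_r^+$ be its $2\sqrt d\,r$-neighbourhood. Let $\Delta_r$ be one plus the largest distance between two sites of $Q_r$, measured in the part of $G_\beta$ that lies in $Q_r^+$.

**Lemma 6.2.** Let $\beta>\beta_*$, $\theta>0$ and $p\geq1$. There are an integer $K\ge2$ and a constant $C$ such that $\|\Delta_r\|_p\le Cr^\theta$ for all $r=K^j$.

*Proof.* We may assume that $p>d/\theta$. Split $Q_r$ into $K^d$ subcubes, and let $\Delta^{(i)}$ be the corresponding copies of $\Delta_{r/K}$. Walking through adjacent subcubes gives $\Delta_r\le\sum_i\Delta^{(i)}$.

The $\Delta^{(i)}$ fall into a number of classes, depending only on $d$, within which they are independent. Rosenthal's inequality [20] states that independent non-negative variables satisfy $\|\sum X_i\|_q\le C_q(\sum\mathbb EX_i+(\sum\mathbb EX_i^q)^{1/q})$. It gives
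$$\|\Delta_r\|_{2p}\le C_p\big(K^d\|\Delta_{r/K}\|_p+K^{d/(2p)}\|\Delta_{r/K}\|_{2p}\big),\tag{6.1}$$
where $C_p$ does not depend on $K$.

Let $\varepsilon>0$. By Lemma 6.1 and scaling, there is a $T$ such that for all large $r$ the following has probability at least $1-\varepsilon$: any two subcubes are joined inside $Q_r^+$ by a path of $H_\beta[r_0,\infty)$ with at most $T$ edges. On this event $\Delta_r\le T+2+2\max_i\Delta^{(i)}$. Applying the Cauchy–Schwarz inequality on its complement, we get
$$\|\Delta_r\|_p\le T+2+2K^{d/p}\|\Delta_{r/K}\|_p+\varepsilon^{1/(2p)}\|\Delta_r\|_{2p}.\tag{6.2}$$

Choose $K$ with $C_pK^{d/(2p)-\theta}\le1/2$ and $2K^{d/p-\theta}\le1/3$. Put $B=2C_pK^d$, and choose $\varepsilon$ with $\varepsilon^{1/(2p)}B\le1/3$. For $A\ge3(T+2)$, inequalities (6.1) and (6.2) carry the bounds
$$\|\Delta_r\|_{2p}\le BAr^\theta,\qquad\|\Delta_r\|_p\le Ar^\theta$$
from $r/K$ to $r$, for all large $r$. For the remaining $r$ they hold when $A$ is large, since $\Delta_r\le dr+1$. ∎

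Proposition 3.4(ii) follows by Markov's inequality.

## 7. Quick connections and logarithmic distances

### 7.1. Dimension one

*Proof of Proposition 3.5 for $d=1$.* Let $\beta_*<\beta_0<\beta$ and $r_0=1$, and take $\theta$ from Proposition 5.2. Put $A=2/\theta$ and $N=t^A$, where $t$ is large. After a translation and a dilation by $N$, the two added vertices in $(Q_\beta)$ have size at least $N$ and lie in $B(0,tN)$.

Join them to their sites. Apply Lemma 6.2 with a small exponent and a high moment. With probability at least $1-Ct^{-2}$, they are joined in $G_{\beta_0}$ by a path with at most $t/2$ vertices inside $B(0,CtN)\subseteq B(0,N^{1+\theta})$. Proposition 5.2 with $F=\emptyset$ turns this into a path through $H_\beta[1,\infty)$ with at most $t$ vertices. The failure probability is $CN^{-\theta}=Ct^{-2}$. Scaling back gives $(Q_\beta)$.

It remains to show that $\beta_*<\infty$. Tile $\mathbb R\times(0,1)$ by the cells $2^{-j-4}[i,i+1)\times[2^{-j-1},2^{-j})$, for $i\in\mathbb Z$ and $j\ge0$. Each cell contains a Poisson number of vertices with mean $\beta/16$ and touches boundedly many cells. Vertices in equal or touching cells are adjacent with probability at least $\psi(1)$.

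Call a cell open if it and all cells touching it are non-empty, and its largest vertex has a common neighbour in the cell with the largest vertex of each touching cell. These events have finite range of dependence, and their probability tends to $1$ uniformly as $\beta\to\infty$. By the Peierls argument, for large $\beta$ all clusters of closed cells are finite. Following the top row and going around these clusters, we cross any interval by open cells. Thus $p_\beta(r)=1$ for all $r\ge1$. ∎

### 7.2. Linking a path to a large vertex in dimension two

In this subsection $d=2$ and $\beta_0<\beta$. We use sound pairs for the graph $H_{\beta_0}[b,\infty)$, with $u_0=b$ and $\mu=1/M$, where $M\ge1$. Say that a path is *lifted at $(z,u)$* if it is connected, through sprinkled vertices in $B(z,4u)\times(0,2u)$, to a sprinkled vertex in $B(z,4u)\times[u,2u)$.

**Lemma 7.1.** There are $K$, $M$ and $q>0$, not depending on $b$, with the following properties. Each pair is sound with probability at least $0.9$. Given $H_{\beta_0}[b,\infty)$, each crossing of a sound pair $(z,u)$ is lifted at $(z,u)$ with probability at least $q$.

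*Proof.* We begin with an estimate for one vertex. Let $u'=u/K$, and let $w\in B(z,3u)$ have size at least $u'$. Consider the sprinkled neighbours of $w$ that have size $\sigma\in[2u',u/100]$ and are within distance $\sqrt{u'\sigma}$ of $w$. Their sizes form a Poisson process with intensity at least $cu'\sigma^{-2}\,\mathrm d\sigma$.

Let $\sigma^*$ be the largest of these sizes, or $0$ if there is none. Then $\mathbb P(\sigma^*>\sigma)\ge cu'/\sigma$ for $\sigma\in[2u',u/200]$, so $\mathbb E\sigma^*\ge cu'\log(K/400)$. The corresponding vertex has a sprinkled neighbour with size in $[u,2u)$ within distance $\sqrt{\sigma^*u}$, with probability at least $c\sigma^*/u$. Hence $w$ is lifted at $(z,u)$, using only sizes at least $2u'$, with probability at least
$$c_1K^{-1}\log(K/400),\tag{7.1}$$
where $c_1$ does not depend on $K$.

Choose $K$ with $c_1\log(K/400)\ge50$. By Lemmas 4.1(a) and 4.2, we can then choose $M$ so that pairs are sound with probability at least $0.9$. A vertex of $B(z,3u)$ with size at least $u/M$ is lifted by a single edge with probability at least some $q_1>0$. Put $q=\min\{q_1,25/K\}$.

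We now argue by induction over the scales. If the crossing has a vertex of size at least $u/M$, we are done. This covers the case $u\le b$.

Otherwise, by Lemma 4.2, it contains crossings of $m=K/25$ sound pairs $(y_i,u')$ with disjoint balls $B(y_i,4u')$. These are lifted independently, each with probability at least $q$. Since $mq\le1$, at least one is lifted with probability at least $mq/2$. This produces a vertex $w$ as above and uses only sprinkled sizes below $2u'$. By (7.1), the original crossing is lifted with probability at least $(mq/2)(50/K)=q$. ∎

**Corollary 7.2.** Let $d=2$ and $\beta>\beta_*$. Almost surely, any two vertices $v,v'$ of $H_\beta$ are joined by a path inside $B(x_v,2|x_v-x_{v'}|)$.

*Proof.* By the Mecke formula and scaling, it suffices to consider two added vertices at distance $1$. Take $\beta_0\in(\beta_*,\beta)$ and $a>0$. Choose $u\le\min\{a/2,\ 1/10,\ \rho_v/16,\ \rho_{v'}/16\}$.

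By Lemmas 6.1 and 4.1(a), there is a $b>0$ such that with probability at least $0.9$, the graph $H_{\beta_0}[b,a]$ has a path from $B(x_v,u)$ to $B(x_{v'},u)$ inside $B(x_v,1+u)$ with edges shorter than $u$. This path contains an $(x_v,u)$-crossing and an $(x_{v'},u)$-crossing.

With probability at least $0.7$, the path exists and both pairs are sound. Both crossings are then lifted with probability at least $q^2$. The two resulting vertices are adjacent to $v$ and $v'$, respectively, with probability at least $\psi(1)^2$.

So $v$ and $v'$ are joined inside $B(x_v,2)$ through $H_\beta(0,a]$ with probability bounded below uniformly in $a$. As in Lemma 6.1, we obtain infinitely many independent attempts from disjoint ranges of sizes. One of them succeeds almost surely. ∎

### 7.3. From local to quick connections

*Proof of Proposition 3.5 for $d\ge2$.* Tile $\mathbb R^d$ by unit cubes, and call the largest vertex in a cube its *leader*. Given $b$ and $T$, call a pair of cubes sharing a face *open* if both leaders have size at least $b$ and are joined in $H_\beta[b,\infty)$ by a path of at most $T$ edges that stays within distance $10\sqrt d$ of the cubes.

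The range of dependence of these events is bounded in terms of $d$ only. By the Peierls argument there is an $\varepsilon_0(d)>0$ with the following property. If pairs are open with probability at least $1-\varepsilon_0$, then a planar array of cubes with $m$ rows and $n$ columns has an open left-right crossing with probability at least $1-n\mathrm e^{-m}$.

For $d=2$ and $\beta>\beta_*$, Corollary 7.2 shows that this hypothesis holds when $b$ is small and $T$ is large. For any $d\geq2$ and large $\beta$, it holds with $b=2\sqrt d$ and $T=2$. Indeed, both cubes are then likely to contain many vertices of size at least $b$, and any two of those are adjacent with probability at least $\psi(1)$.

We deduce $(Q_\beta)$ with $A=5$. Let $L=t^{1/5}$ be large, and let $v,v'$ be the added vertices. Rescale the tiling to side length $L^{-2}$, with its first axis through $x_v$ and $x_{v'}$. Take a planar array with $m=\lfloor cL\rfloor$ rows along the segment between these points, extended by $m$ columns beyond each end. It has at most $CL^3$ columns.

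If $c$ is small, the first $m$ columns lie within distance $\sqrt b/L$ of $x_v$. The leaders on an open crossing have size at least $bL^{-2}$. So each of them that lies in these columns is adjacent to $v$ with probability at least $\psi(1)$, independently. The same holds for $v'$ and the last $m$ columns.

Thus, outside an event of probability $CL^3\mathrm e^{-m}+2(1-\psi(1))^m$, the vertices $v$ and $v'$ are joined by a path of at most $CL^4\le t$ edges, with sizes at least $bL^{-2}\ge t^{-5}$. ∎

### 7.4. The logarithmic upper bound

*Proof of Proposition 3.4(iii).* Choose $\beta_0<\beta$ such that $(Q_{\beta_0})$ holds. For $z\in\mathbb R^d$, let $v_k(z)$ be the sprinkled vertex nearest to $z$ among those with size in $[2^k,2^{k+1})$. Its distance from $z$ exceeds $y2^k$ with probability at most $\exp(-cy^d)$.

Let $X_k(z)$ be the least integer $t\ge2$ such that $v_k(z)$ and $v_{k+1}(z)$ are joined through $H_{\beta_0}[2^kt^{-A},\infty)$ by a path of at most $t$ edges. The sprinkled vertices are independent of $H_{\beta_0}$, so $(Q_{\beta_0})$ and scaling give
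$$\mathbb P(X_k(z)>t)\le Ct^{-2}.$$

The sequence $(X_k(z))_k$ is stationary and ergodic, and it has finite mean. By the Borel–Cantelli lemma, $X_k(z)\le2^{k/(2A)}$ for all large $k$. Hence, from some random index $k_0(z)$ on, all these paths lie in $H_\beta[r_0,\infty)$. By the ergodic theorem, almost surely for large $n$, the distance in this graph from $v_{k_0(z)}(z)$ to $v_n(z)$ is at most $(\mathbb EX_0(0)+1)n$.

Take $n=\lceil\log_2|x|\rceil$. By $(Q_{\beta_0})$ with $t=n$, whp $v_n(0)$ and $v_n(x)$ are joined in $H_\beta[r_0,\infty)$ by at most $n$ edges. Finally, the distance in $G_\beta$ from a site $z$ to $v_{k_0(z)}(z)$ is finite, and its law does not depend on $z$. Adding these bounds for $z=0$ and $z=x$ proves the claim. ∎

*Proof of Theorem 2.4.* The statements about $\beta_*$ and $\beta_{\log}$ were proved in Section 3. If $\beta<\beta_*$, Lemma 5.3 and the ergodic theorem show that almost surely there are arbitrarily large $r$ with no path from $B(0,r)$ to $B(0,8r)^c$. Every ball contains finitely many vertices of $H_\beta[1,\infty)$, so all components are finite.

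Let $\beta>\beta_{\log}$. The previous proof, with $r_0=1$, shows that the vertices $v_k(z)$, $k\geq k_0(z)$, lie in an infinite component of $H_\beta[1,\infty)$. Chebunin and Last [7] proved that an irreducible stationary marked random connection model with finite mean degree has at most one infinite component. Our model has finite mean degree. It is irreducible because any two vertices have a common neighbour with positive probability. So the infinite component is unique.

Suppose that we add only the vertex at $z\in\{0,x\}$. If it lies in an infinite component, then its distance to $v_{k_0(z)}(z)$ is finite, and the law of this distance does not depend on $z$. If its component is finite, then whp the other added vertex is not adjacent to that component. The upper bound now follows as in the previous proof.

For the lower bound, whp the neighbours of $0$ lie in $B(0,|x|^{1/2})$ and those of $x$ lie outside $B(0,|x|/2)$. Apply the proof of Proposition 3.3(i) to the scales between these two radii. ∎

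## References

[1] M. A. Abdullah, M. Bode and N. Fountoulakis. Typical distances in a geometric model for complex networks. arXiv:1506.07811.

[2] M. Aizenman and C. M. Newman. Discontinuity of the percolation density in one-dimensional $1/|x-y|^2$ percolation models. *Comm. Math. Phys.* 107 (1986).

[3] J. Bäumler. Distances in $1/|x-y|^{2d}$ percolation models for all dimensions. arXiv:2208.04800.

[4] N. Berger. A lower bound for the chemical distance in sparse long-range percolation models. arXiv:math/0409021.

[5] B. Bollobás and O. Riordan. The diameter of a scale-free random graph. *Combinatorica* 24 (2004).

[6] K. Bringmann, R. Keusch and J. Lengler. Geometric inhomogeneous random graphs. *Theoret. Comput. Sci.* 760 (2019).

[7] M. Chebunin and G. Last. On the uniqueness of the infinite cluster and the cluster density in the Poisson driven random connection model. arXiv:2403.17762.

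[8] D. Coppersmith, D. Gamarnik and M. Sviridenko. The diameter of a long-range percolation graph. *Random Structures Algorithms* 21 (2002).

[9] M. Deijfen, R. van der Hofstad and G. Hooghiemstra. Scale-free percolation. *Ann. Inst. Henri Poincaré Probab. Stat.* 49 (2013).

[10] P. Deprez, R. S. Hazra and M. V. Wüthrich. Inhomogeneous long-range percolation for real-life network modeling. *Risks* 3 (2015).

[11] S. Dereich, C. Mönch and P. Mörters. Distances in scale free networks at criticality. *Electron. J. Probab.* 22 (2017).

[12] J. Ding and A. Sly. Distances in critical long range percolation. arXiv:1303.3995.

[13] N. Fountoulakis and T. Müller. Law of large numbers for the largest component in a hyperbolic model of complex networks. *Ann. Appl. Probab.* 28 (2018).

[14] J.-B. Gouéré. Subcritical regimes in the Poisson Boolean model of continuum percolation. *Ann. Probab.* 36 (2008).

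[15] N. Hao and M. Heydenreich. Graph distances in scale-free percolation: the logarithmic case. arXiv:2105.05709.

[16] J. Komjáthy and B. Lodewijks. Explosion in weighted hyperbolic random graphs and geometric inhomogeneous random graphs. arXiv:1803.04897.

[17] D. Krioukov, F. Papadopoulos, M. Kitsak, A. Vahdat and M. Boguñá. Hyperbolic geometry of complex networks. *Phys. Rev. E* 82 (2010).

[18] K. Lakis, J. Lengler, K. Petrova and L. Schiller. Improved bounds for polylogarithmic graph distances in scale-free percolation and related models. arXiv:2405.07217.

[19] L. Lüchtrath. All spatial random graphs with weak long-range effects have chemical distance comparable to Euclidean distance. arXiv:2412.12796.

[20] H. P. Rosenthal. On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables. *Israel J. Math.* 8 (1970).
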